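\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition} \newtheorem{ex}[thm]{Example}

\title{The adiabatic theorem without spectral gap condition, by step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\small
We give a short proof of Schmid's adiabatic theorem without spectral gap condition for non-unitary evolutions in Banach spaces. The usual proof constructs a differentiable approximate solution of a commutator equation from a resolvent and a mollifier, and then integrates by parts. We use a step function instead, whose existence follows directly from the hypotheses. No resolvent occurs and the generator is never differentiated, so the theorem is obtained in full under fewer assumptions. The same argument gives the sharper version for normal operators and a version for non-semisimple eigenvalues. Two examples indicate the scope of the result.}
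\end{abstract}

\noindent {\small \emph{2020 Mathematics Subject Classification:} 34E15 (primary), 34G10, 47D06 (secondary)} \\
{\small \emph{Key words and phrases:} adiabatic theorem, absence of a spectral gap, Banach spaces, step functions}

\tableofcontents

\bigskip

Throughout, $I = [0,1]$ and $\Delta = \{(s,t) \in I^2 : s \le t\}$. The letters $X$ and $H$ stand for a complex Banach space and a complex Hilbert space, and $D$ for a dense subspace of either.

\section{What is the problem?}

\subsection{The setting and the theorem}

Let $A(t): D \subset X \to X$, $t \in I$, be generators of strongly continuous semigroups. The family $A$ is called \emph{$(M,0)$-stable} if
\begin{align*}
\norm{e^{s_n A(t_n)} \dotsm e^{s_1 A(t_1)}} \le M
\end{align*}
for all $n$, all $t_1 \le \dots \le t_n$ in $I$ and all $s_1, \dots, s_n \ge 0$. Let $U_T(t,s)$ be the time evolution of the equation $y' = TA(t)y$, and let $P(t)$ project onto a space of eigenvectors of $A(t)$. An adiabatic theorem gives conditions under which
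\begin{align} \label{eq:goal}
\sup_{t \in I} \norm{(1-P(t))\,U_T(t,0)\,P(0)} \longrightarrow 0 \quad (T \to \infty).
\end{align}
Schmid's thesis~\cite{Schmid11} contains several such theorems. We are concerned with its principal one, in which the eigenvalue need not be isolated in the spectrum.

\begin{thm}[{\cite[Satz~6.4]{Schmid11}}] \label{thm:schmid}
Let $A$ be $(M,0)$-stable, with $t \mapsto A(t)y$ continuously differentiable for every $y \in D$. Let $\lambda(t)$ be an eigenvalue of $A(t)$, continuously differentiable in $t$. Suppose there are positive numbers $\varepsilon_0, \vartheta_0, M_0$ such that
\begin{align} \label{eq:res}
\lambda(t) + \varepsilon e^{i\vartheta_0} \in \rho(A(t)) \quad \text{and} \quad
\norm{\bigl(\lambda(t) + \varepsilon e^{i\vartheta_0} - A(t)\bigr)^{-1}} \le \frac{M_0}{\varepsilon}
\end{align}
for $t \in I$ and $0 < \varepsilon \le \varepsilon_0$. Let $P(t)$ be bounded projections, continuously differentiable in norm, with $P(t)A(t) \subset A(t)P(t)$ and
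\begin{equation} \label{eq:split}
\begin{aligned}
P(t)X &\subset \ker (A(t)-\lambda(t)) && \text{for all } t \in I, \\
(1-P(t))X &\subset \overline{\im (A(t)-\lambda(t))} && \text{for almost all } t \in I.
\end{aligned}
\end{equation}
If $P(0)$ or $1-P(0)$ has finite rank, then \eqref{eq:goal} holds.
\end{thm}

\subsection{Which proofs are known?}

The adiabatic theorem is due to Born and Fock~\cite{BornFock} (1928). Kato~\cite{Kato50} (1950) introduced the comparison of the true solution with a parallel transported eigenvector $w(s)$. Write $L(s) = A(s)-\lambda(s)$. In the presence of a gap, the equation
\begin{align} \label{eq:corrector}
L(s)\,y(s) = w'(s),
\end{align}
a form of the so-called commutator equation, has a smooth solution, and an integration by parts gains a factor $1/T$.

The gap condition was removed for skew-adjoint $A(t)$ in 1998. Bornemann~\cite{Bornemann} used quadratic forms and weak convergence, while Avron and Elgart~\cite{AvronElgart} solved the commutator equation approximately. Teufel~\cite{Teufel} (2001) simplified the latter proof by taking a shifted resolvent as approximate inverse of $L(s)$. He also recorded a remark of Elgart which allows $P$ to be only once continuously differentiable.

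The proof of Theorem~\ref{thm:schmid} in~\cite{Schmid11} follows Teufel's. It shows that $\varepsilon(\varepsilon e^{i\vartheta_0} - L(s))^{-1}$ tends strongly to zero on $\overline{\im L(s)}$, and that the resolvent is differentiable in $s$ with derivative $O(\varepsilon^{-2})$. It then mollifies $P'$ on a scale $1/n$, integrates by parts, and balances the three parameters $n$, $\varepsilon$ and $T$.

Independently, Avron, Fraas, Graf and Grech~\cite[Theorem~11]{AFGG} proved the corresponding theorem for generators of contraction semigroups and $\lambda = 0$. They obtain convergence for each initial vector, with no rank condition. They too assume a differentiable generator and rely on Elgart's remark. Schmid~\cite{Schmid14, Schmid19} later extended the resolvent method to non-semisimple eigenvalues and to generators with an integrable derivative. Fishman and Soffer~\cite{FishmanSoffer} gave a different proof for bounded, twice differentiable Hamiltonians. It rests on piecewise time averages of the Hamiltonian and a uniform ergodic theorem.

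\subsection{What is done here, and what is new?}

We solve \eqref{eq:corrector} approximately, in the $L^1$ sense, by a \emph{step function} $y$. Two observations make this work.
\begin{itemize}
\item By \eqref{eq:split}, equation \eqref{eq:corrector} has an approximate solution at almost every single time. By continuity, the same vector serves at nearby times.
\item For a constant vector $y$, the contribution of $L(s)y$ to the error integral is exactly $1/T$ times a boundary term.
\end{itemize}
This replaces the resolvent limit, the derivative of the resolvent, the mollifier and the balancing of parameters. Only the vector is frozen, so there is also no comparison of $U_T$ with the evolution of a frozen or averaged generator.

The complete proof of Theorem~\ref{thm:schmid} consists of Lemma~\ref{lm:transport}, Lemma~\ref{lm:steps} and Section~\ref{sect:main}. Beyond elementary analysis it quotes only Kato's existence theorem for $U_T$, which is needed to state the result in the first place. It does not use \eqref{eq:res}, the relation $PA \subset AP$ or the derivative of $\lambda$. The derivative of $A$ serves only to ensure that $U_T$ exists.

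The comparison with parallel transport is Kato's, and is also the starting point of~\cite{Schmid11, AFGG}. Checking a uniformly bounded family of maps on a dense set of explicit elements is the familiar device behind the Riemann--Lebesgue lemma and Riesz's proof of the mean ergodic theorem~\cite{Riesz}. What appears to be new is the choice of the functions $L(s)y(s)$, with $y$ a step function, as that dense set.

Sections~\ref{sect:supp} and~\ref{sect:ex} contain supplements and examples, and are not needed for Theorem~\ref{thm:schmid}. The theorems of~\cite{Schmid11} that assume a gap or assert a rate of convergence are separate results, which we do not treat.

\section{Preparations}

\subsection{Time evolutions}

We say that linear maps $A(t): D \to X$ and bounded operators $U_T(t,s)$, where $T>0$ and $(s,t) \in \Delta$, satisfy \emph{condition} (E) if
\begin{itemize}
\item $s \mapsto A(s)y$ is continuous for every $y \in D$,
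\item $U_T(t,s)$ is strongly continuous in $s$, $U_T(t,t) = 1$, and $\norm{U_T(t,s)} \le M$ with $M$ independent of $T,s,t$,
\item $\partial_s U_T(t,s)y = -T\,U_T(t,s)A(s)y$ for every $y \in D$.
\end{itemize}
If $A$ is $(M,0)$-stable, so is $TA$. The classical existence theorem therefore reads as follows.

\begin{thm}[Kato~\cite{Kato70}; see {\cite[Chapter~5, Theorem~4.8]{Pazy}}] \label{thm:kato}
Let $A$ be $(M,0)$-stable with common domain $D$, and let $t \mapsto A(t)y$ be continuously differentiable for every $y \in D$. Then for every $T>0$ there is a unique strongly continuous evolution system $U_T$ which leaves $D$ invariant and satisfies $\partial_t U_T(t,s)y = TA(t)U_T(t,s)y$ for $y \in D$. It satisfies \emph{(E)}.
\end{thm}

Under (E), every differentiable $v: I \to X$ with values in $D$ obeys the product rule
\begin{align} \label{eq:product}
\partial_s \bigl( U_T(t,s)v(s) \bigr) = U_T(t,s)\bigl( v'(s) - TA(s)v(s) \bigr).
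\end{align}
To see this, write the increment as
\begin{align*}
U_T(t,s+h)\bigl(v(s+h)-v(s)\bigr) + \bigl(U_T(t,s+h)-U_T(t,s)\bigr)v(s)
\end{align*}
and divide by $h$.

\subsection{Parallel transport}

Let $P(t)$ be bounded projections, strongly continuously differentiable in $t$, and put $K = P'P-PP'$. Let $W$ be the solution of $W' = KW$, $W(0)=1$. This linear equation has bounded, strongly continuous coefficients and is uniquely solvable in both time directions. Hence $W(t)$ is invertible, and $W$ and $W^{-1}$ are norm continuous. The next lemma goes back to~\cite{Kato50}.

\begin{lm} \label{lm:transport}
We have $PW = WP(0)$ and $W'P(0) = P'PW$. Moreover, $P'P = (1-P)P'P$.
\end{lm}

\begin{proof}
Differentiating $P^2=P$ gives $P' = P'P+PP'$, hence $PP'P=0$. This yields the last assertion, as well as
\begin{align} \label{eq:K}
P' + PK = P'P = KP.
\end{align}
Thus $(PW)' = KPW$, so $PW$ and $WP(0)$ solve the same initial value problem. Finally, $W'P(0) = KPW = P'PW$.
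\end{proof}

\subsection{Step functions}

A \emph{step function} is a map that is constant on each member of a partition of $I$ into finitely many intervals, some of which may be single points.

\begin{lm} \label{lm:steps}
Let $L(s): D \to X$ be linear, with $s \mapsto L(s)y$ continuous for every $y \in D$. Let $f: I \to X$ be continuous, with $f(s) \in \overline{\im L(s)}$ for almost all $s$. Then for every $\delta>0$ there is a step function $y: I \to D$ such that
\begin{align*}
\int_0^1 \norm{f(s) - L(s)y(s)}\,ds \le \delta.
\end{align*}
\end{lm}

\begin{proof}
Let $\eta>0$. Choose a compact set $C \subset I$ of measure at least $1-\eta$ on which $f(s) \in \overline{\im L(s)}$. For each $c \in C$ there is $y_c \in D$ such that $\norm{f(s)-L(s)y_c} < \eta$ at $s=c$, and hence on an interval $J_c \ni c$ which is open in $I$. Finitely many intervals $J_{c_1}, \dots, J_{c_m}$ cover $C$. Put $y(s) = y_{c_k}$ for the least $k$ with $s \in J_{c_k}$, and $y(s)=0$ if there is no such $k$. The integral is then at most $\eta + \eta \norm{f}_\infty$.
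\end{proof}

\section{Adiabatic theorems without spectral gap condition}

\subsection{The main theorem} \label{sect:main}

We state the result under the hypotheses that the proof uses, and with an arbitrary initial time $r$.

\begin{thm} \label{thm:main}
Assume \emph{(E)}. Let $\lambda: I \to \complex$ be continuous with $\Re \lambda \le 0$. Let $P(t)$ be bounded projections, strongly continuously differentiable in $t$, which satisfy \eqref{eq:split}. Put
\begin{align*}
F_T(t,r) = \Bigl( e^{T\int_r^t \lambda}\, W(t) - U_T(t,r)W(r) \Bigr) P(0).
\end{align*}
Then the following limits hold as $T \to \infty$, uniformly in $(r,t) \in \Delta$.
\begin{itemize}
\item[(i)] $F_T(t,r)x \to 0$ for every $x \in X$.
\item[(ii)] Suppose that $\rk P(0) < \infty$, or that $P'$ is norm continuous and every $P'(s)P(s)$ is compact. Then
\begin{align*}
\norm{F_T(t,r)} \to 0 \quad \text{and} \quad \norm{(1-P(t))\,U_T(t,r)\,P(r)} \to 0.
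\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $L(s) = A(s)-\lambda(s)$ and $w_x(s) = W(s)P(0)x$. By Lemma~\ref{lm:transport} and \eqref{eq:split},
\begin{align*}
w_x(s) \in \ker L(s) \ \text{ for all } s, \qquad w_x'(s) \in \overline{\im L(s)} \ \text{ for almost all } s.
\end{align*}
For $r \le s \le t$ put $S(s) = e^{T\int_r^s \lambda}\,U_T(t,s)$. Then $\norm{S(s)} \le M$, and \eqref{eq:product} becomes $(Sv)' = Sv' - TSLv$. Taking first $v = w_x$ and then a constant $v = y \in D$, we obtain
\begin{align}
F_T(t,r)x &= \int_r^t S(s)\,w_x'(s)\,ds, \label{eq:duhamel} \\
\int_a^b S(s)L(s)y\,ds &= \frac{1}{T}\bigl(S(a)-S(b)\bigr)y \qquad (r \le a \le b \le t). \label{eq:exact}
\end{align}
Given $\delta>0$, apply Lemma~\ref{lm:steps} to $f = w_x'$. The resulting step function does not depend on $T$, $r$ or $t$. Let $y_1, \dots, y_n$ be its values on its $n$ intervals. In \eqref{eq:duhamel} write $w_x' = (w_x' - Ly) + Ly$, and use \eqref{eq:exact} on the intersection of each of these intervals with $[r,t]$. This gives
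\begin{align} \label{eq:bound}
e_T(x) := \sup_{(r,t) \in \Delta} \norm{F_T(t,r)x} \le M\delta + \frac{2M}{T} \sum_{k=1}^n \norm{y_k}.
\end{align}
Let $T \to \infty$ and then $\delta \to 0$.

(ii) The functions $w_x' = P'PWx$ with $\norm{x} \le 1$ form a totally bounded subset of $C(I,X)$. Under the first hypothesis this is because they are bounded in a finite-dimensional subspace. Under the second it is the Arzel\`a--Ascoli theorem, since $P'PW$ is norm continuous with compact values. Let $w_{x_1}', \dots, w_{x_m}'$ be a $\delta$-net. By \eqref{eq:duhamel},
\begin{align*}
\sup_{\norm{x} \le 1} e_T(x) \le M\delta + \max_{j \le m} e_T(x_j),
\end{align*}
so (i) gives the first limit. The second follows from
\[
(1-P(t))\,U_T(t,r)\,P(r) = -(1-P(t))\,F_T(t,r)\,W(r)^{-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schmid}]
Condition (E) holds by Theorem~\ref{thm:kato}. We have $\Re\lambda(t) \le 0$, because $\lambda(t)$ is an eigenvalue of the generator of a bounded semigroup. By Lemma~\ref{lm:transport}, $P(s)$ is similar to $P(0)$, so $P'P = (1-P)P'P$ has finite rank under either rank hypothesis. Now apply Theorem~\ref{thm:main}(ii) with $r=0$.
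\end{proof}

Part (ii) also contains the variant noted in~\cite{Schmid11} after Satz~6.4, in which $P$ has finite rank and is only strongly continuously differentiable. For $\lambda=0$ and $r=0$, part (i) is the conclusion of~\cite[Theorem~11]{AFGG}.

\subsection{Two supplements} \label{sect:supp}

For normal operators, \cite[Satz~6.7]{Schmid11} compares $U_T$ with the adiabatic evolution on the whole space. We recover this statement, again without \eqref{eq:res}, by applying Theorem~\ref{thm:main} in both time directions.

\begin{cor} \label{cor:normal}
Let $A(t): D \subset H \to H$ be normal with spectrum in $\{\Re z \le 0\}$, and let $t \mapsto A(t)y$ be continuously differentiable for every $y \in D$. Let $\lambda(t)$ be an eigenvalue of $A(t)$. Let $P(t)$ be orthogonal projections, continuously differentiable in norm, such that $P(t)H \subset \ker(A(t)-\lambda(t))$ for all $t$, with equality for almost all $t$. If $P(0)$ or $1-P(0)$ has finite rank, then \eqref{eq:goal} holds. If, moreover, the evolution system $V_T$ of $TA+K$ exists on $D$ for all $T$, then
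\begin{align*}
\sup_{t \in I} \norm{V_T(t,0)-U_T(t,0)} \longrightarrow 0 \quad (T \to \infty).
\end{align*}
\end{cor}

\begin{proof}
By the spectral theorem $A$ is $(1,0)$-stable, so Theorem~\ref{thm:kato} applies. We first show that
\begin{align} \label{eq:eta}
\eta_T := \sup_{(r,t) \in \Delta} \norm{P(t)U_T(t,r) - U_T(t,r)P(r)} \longrightarrow 0,
\end{align}
which implies \eqref{eq:goal}. For this we may assume $P \ne 0$.

A normal operator $B$ satisfies $D(B^*) = D(B)$ and $\norm{B^*y} = \norm{By}$. Hence $A(t)-\lambda(t)$ and its adjoint have the same kernel, and both ranges are dense in its orthogonal complement. So \eqref{eq:split} holds for $(A,\lambda)$ and for $(A^*,\overline{\lambda})$, and
\begin{align} \label{eq:commute}
P(t)A(t)y = \lambda(t)P(t)y = A(t)P(t)y \qquad (y \in D).
\end{align}
Choosing $y$ with $P(t_0)y \ne 0$, we see that $\lambda$ is continuous at any given $t_0$. Theorem~\ref{thm:main} now gives $\norm{(1-P(t))U_T(t,r)P(r)} \to 0$ uniformly.

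For $y \in D$, the map $t \mapsto A(t)^*y$ has continuous norm and is weakly continuous, as one sees by testing against $D$. It is therefore continuous. Differentiating $\scprd{y, U_T(t,r)x}$ in $t$ for $x \in D$ gives, in the weak sense,
\begin{align*}
U_T(t,r)^*y = y + T\int_r^t U_T(s,r)^*A(s)^*y\,ds.
\end{align*}
Thus $U_T(t,r)^*y$ is Lipschitz in $t$, and by density $U_T(t,r)^*$ is strongly continuous in $t$. The integrand is then continuous, so the identity can be differentiated in $H$. This proves (E) for $A(1-s)^*$ and $U_T(1-s,1-t)^*$. Apply Theorem~\ref{thm:main} to these, with $\overline{\lambda(1-s)}$ and $P(1-s)$, and take adjoints. We get $\norm{P(t)U_T(t,r)(1-P(r))} \to 0$ uniformly, and \eqref{eq:eta} follows.

By \eqref{eq:product}, every $D$-valued solution of $v' = (TA+K)v$ satisfies
\begin{align} \label{eq:V}
v(t) - U_T(t,0)v(0) = \int_0^t U_T(t,s)K(s)v(s)\,ds.
\end{align}
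Gronwall's inequality shows that solutions are determined by $v(0)$ and that $V_T(t,0)$ is bounded uniformly in $T$ and $t$. By \eqref{eq:K} and \eqref{eq:commute}, $Pv$ is a solution whenever $v$ is. With $J = 2P-1$ we therefore have
\begin{align*}
J(t)V_T(t,0) = V_T(t,0)J(0), \qquad J(t)U_T(t,s) = U_T(t,s)J(s) + O(\eta_T),
\end{align*}
and also $J^2=1$ and $JK=-KJ$. Let $G = V_T(t,0)-U_T(t,0)$. Its definition gives $J(t)GJ(0) = G + O(\eta_T)$, whereas the integral in \eqref{eq:V} gives $J(t)GJ(0) = -G + O(\eta_T)$. Hence $G = O(\eta_T)$, uniformly in $t$.
\end{proof}

The proof of Theorem~\ref{thm:main} also works when the scalar $\lambda(s)$ is replaced by a matrix. For $p_t(z) = (z-\lambda(t))^m$, the conclusion of the next theorem was obtained in~\cite{Schmid14, Schmid19} under an estimate on the reduced resolvent. The use of Gronwall's inequality to bound the comparison dynamics is taken from there.

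\begin{thm} \label{thm:jordan}
Assume \emph{(E)}. Let $P(t)$ be bounded projections of finite rank, strongly continuously differentiable in $t$, with $P(t)A(t) \subset A(t)P(t)$. Suppose that for almost every $t$ there is a nonzero polynomial $p_t$ with
\begin{align*}
P(t)X \subset \ker p_t(A(t)) \quad \text{and} \quad (1-P(t))X \subset \overline{\im p_t(A(t))}.
\end{align*}
Then \eqref{eq:goal} holds.
\end{thm}

\begin{proof}
The subspace $P(s)D$ of $D$ is dense in the finite-dimensional space $P(s)X$, hence equal to it. Put $X_0 = P(0)X$ and
\begin{align*}
w(s) = W(s)|_{X_0}, \qquad N(s) = W(s)^{-1}A(s)w(s): X_0 \to X_0.
\end{align*}
Locally in $s$, suitable vectors $W(s)^{-1}P(s)y$ with $y \in D$ form a continuous basis of $X_0$. Since $N(s)$ maps them to $W(s)^{-1}P(s)A(s)y$, it is continuous in $s$. Let $\Phi_T$ solve $\Phi_T' = TN\Phi_T$, $\Phi_T(0)=1$.

Let $\mathcal{X}$ be the Banach space of linear maps $X_0 \to X$, and $\mathcal{D}$ the subspace of those with values in $D$. Define
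\begin{align*}
S(s)Y = U_T(t,s)\,Y\,\Phi_T(s) \quad (Y \in \mathcal{X}), \qquad L(s)Y = A(s)Y - YN(s) \quad (Y \in \mathcal{D}).
\end{align*}
As before, $(Sv)' = Sv' - TSLv$ and $L(s)w(s)=0$. So \eqref{eq:exact} holds in $\mathcal{X}$, and
\begin{align} \label{eq:matrix}
w(t)\Phi_T(t) - U_T(t,0)|_{X_0} = \int_0^t S(s)w'(s)\,ds.
\end{align}
Applying $W(t)^{-1}$ and Gronwall's inequality, we see that $\Phi_T$, and with it $S$, is bounded uniformly in $T$ and the time variables.

We claim that $w'(s) \in \overline{\im L(s)}$ whenever $p = p_s$ exists, and suppress $s$. Since $w'$ maps the finite-dimensional space $X_0$ into $(1-P)X$, it is a limit in $\mathcal{X}$ of maps $p(A)Y$ with $YX_0 \subset D(A^{\deg p})$. For $1 \le k \le \deg p$,
\begin{align*}
A^kY - YN^k = L\Bigl( \sum_{j=0}^{k-1} A^{k-1-j}\,Y N^j \Bigr).
\end{align*}
As $p(N)=0$, it follows that $p(A)Y = p(A)Y - Yp(N) \in \im L$, which proves the claim.

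Lemma~\ref{lm:steps} therefore applies in $\mathcal{X}$. Exactly as in \eqref{eq:bound}, the integral in \eqref{eq:matrix} tends to zero uniformly in $t$. Multiplying \eqref{eq:matrix} by $1-P(t)$ gives \eqref{eq:goal}.
\end{proof}

\subsection{What do the theorems cover? Examples} \label{sect:ex}

In the first example the eigenvalue is embedded in the continuous spectrum at all times, and there is no derivative of the resolvent to estimate.

\begin{ex}
Let $H = \complex \oplus L^2(-1,1)$ and let $Q$ be multiplication by the variable in $L^2(-1,1)$. Let $g: I \to (-1,1)$ be continuous and nowhere differentiable. Let $R(t)$ be the rotation through the angle $t$ in the plane spanned by $(1,0)$ and a unit vector $(0,\varphi)$. Put $\lambda = ig$ and
\begin{align*}
A(t) = R(t)^*\bigl(ig(t) \oplus iQ\bigr)R(t), \qquad P(t) = R(t)^*(1 \oplus 0)R(t).
\end{align*}
The family $A$ is bounded, skew-adjoint and norm continuous. Its Dyson series is therefore unitary and satisfies (E). Since $Q$ has no eigenvalues, \eqref{eq:split} holds. Theorem~\ref{thm:main} gives \eqref{eq:goal}, although $A$, $\lambda$ and $A-\lambda$ are nowhere differentiable. $\blacktriangleleft$
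\end{ex}

The second example shows that the additional hypothesis in Theorem~\ref{thm:main}(ii) cannot simply be omitted.

\begin{ex}
Let $q(t)$ be the orthogonal projection in $\complex^2$ onto the line through $(\cos t, \sin t)$. On $H = \bigoplus_{n \ge 1} \complex^2$ put $\lambda=0$ and
\begin{align*}
A(t) = \bigoplus_{n \ge 1} \frac{i}{n}\,(1-q(t)), \qquad P(t) = \bigoplus_{n \ge 1} q(t).
\end{align*}
Both families are smooth in norm, and Theorem~\ref{thm:main}(i) applies. However, the $n$-th block of $U_T(t,0)$ differs from the identity by at most $T/n$. Letting $n \to \infty$, we find
\begin{align*}
\norm{(1-P(t))\,U_T(t,0)\,P(0)} \ge \norm{(1-q(t))\,q(0)} = \sin t
\end{align*}
for every $T$. Thus \eqref{eq:goal} fails. $\blacktriangleleft$
\end{ex}

\end{document}
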